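# Gravitational collapse to McVittie black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a McVittie black hole can form from regular initial data. The collapsing star may be any spherically symmetric configuration that obeys the dominant energy condition, with or without thin shells. Let the Hubble function $H(t)$ decrease to $H_\infty$, and let $\kappa$ be the surface gravity of the limiting black hole. We prove that collapse is possible if and only if $H_\infty>0$ and $\int^\infty|H'|e^{\kappa t}dt<\infty$. Necessity follows from a monotonic current that requires no equation of state. Sufficiency follows from a construction in which a homogeneous dust core with a radiating outer layer is matched to the McVittie exterior without a shell. In a $\Lambda$CDM background, collapse is possible exactly when the mass exceeds $6\sqrt3-10\approx0.392$ times the Nariai mass.

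## I. Introduction

The dust ball of Oppenheimer and Snyder [1] shows how a Schwarzschild black hole arises from regular initial data. Their construction survives the addition of a cosmological constant [2], because the exterior is still empty. When the star is surrounded by expanding matter, its surface must also be compatible with the flow of that matter.

The standard exact model of a black hole in such a flow is McVittie's solution [3]. Its horizon lies at infinite cosmic time, but light rays and freely falling particles reach it at finite affine parameter [4–6]. Da Silva, Fontanini and Guariento showed that the causal structure depends on how fast the Hubble function converges [7]. Li recently determined the optimal regularity of extensions through the horizon for barotropic backgrounds [8].

Much less is known about how this black hole could form. The uniform-density sources of Nolan [9] and Nandra et al. [10] expand with the background. Thin shells in McVittie spacetime were studied in [11]. Tang, Huang and Zhang [12] derived the junction conditions between two McVittie regions and reported numerically that a shell around a Friedmann–Lemaître–Robertson–Walker (FLRW) interior collapses when its peculiar velocity is below a critical value. They did not examine the energy conditions along these solutions. Most recently, Nolan [13] analyzed the shell-free matching to a flat FLRW interior. He found that the boundary generically has spacelike portions, so that no global isotropic source exists. These works prescribe the form of the interior, and leave open whether any star can do the job.

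In this paper we answer that question for all spherically symmetric interiors obeying the dominant energy condition (DEC). We show that regular collapse, as defined in Sect. III A, is possible if and only if

$$
H_\infty>0\qquad\text{and}\qquad I\equiv\int^{\infty}|H'(t)|\,e^{\kappa t}\,dt<\infty . \tag{1}
$$

An integral of this type appears in the causal analysis of [7]. Its role in collapse is what we establish here.

Section II collects the field equations and junction conditions. Section III derives a monotonic current and uses it to show that $I$ must be finite. Section IV excludes $H_\infty=0$, constructs a collapsing star whenever (1) holds, and treats $\Lambda$CDM. Section V concludes. We set $c=G=1$ and use the signature $(-+++)$. The stress tensor $T_{\mu\nu}$ is the Einstein tensor divided by $8\pi$, so it includes any cosmological constant.

## II. Review of the McVittie metric and junction conditions

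### A. McVittie's solution

In terms of the areal radius, the metric with mass $m>0$ is

$$
ds^2=-S^2dt^2+\left(\frac{dr}{S}-Hr\,dt\right)^2+r^2d\Omega^2,\qquad S=\sqrt{1-\frac{2m}{r}} . \tag{2}
$$

The fluid has four-velocity $e_0=S^{-1}\partial_t+Hr\partial_r$, and its outward unit vector is $e_1=S\partial_r$. With a prime denoting $d/dt$,

$$
8\pi\rho=3H^2,\qquad 4\pi(\rho+p)=-\frac{H'}{S}. \tag{3}
$$

Throughout, $H$ is smooth and

$$
H>0,\qquad H'\le0,\qquad (H,H')\to(H_\infty,0)\ \text{ as } t\to\infty,\qquad 27m^2H_\infty^2<1 . \tag{4}
$$

Let $r_h<r_c$ be the positive roots of $1-2m/r-H_\infty^2r^2$, with $r_h=2m$ and $r_c=\infty$ if $H_\infty=0$. The surface gravity is

$$
\kappa=\frac{m}{r_h^2}-H_\infty^2r_h>0 . \tag{5}
$$

Outgoing radial light rays always expand. Ingoing ones obey

$$
r'=-S\Delta,\qquad \Delta\equiv S-Hr, \tag{6}
$$

and the black hole horizon is their limit $(t,r)\to(\infty,r_h)$.

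### B. Spherical field equations

For a general metric $\gamma_{ab}dx^adx^b+r^2d\Omega^2$, define the Misner–Sharp mass $M$ by $\mathcal F\equiv|\nabla r|^2=1-2M/r$. Let $w=-\frac12\gamma^{ab}T_{ab}$, and let $p_\perp$ be the tangential pressure. Einstein's equations are

$$
8\pi T_{ab}=-\frac2r\nabla_a\nabla_br+\left(\frac{2\Box r}{r}+\frac{\mathcal F-1}{r^2}\right)\gamma_{ab},\qquad
8\pi p_\perp=\frac{\Box r}{r}-\frac12\mathcal R[\gamma], \tag{7}
$$

where $\nabla$, $\Box$ and the scalar curvature $\mathcal R$ belong to $\gamma$.

Write $\gamma=-b\,dU\,dV$, with $U$ constant on outgoing rays, and put $\nu=-r_U$. We call a sphere *regular* if $\nu>0$ and $r_V>0$, that is, if it is neither trapped, anti-trapped nor marginal. Where $\nu>0$, set

$$
A=\frac{b}{4\nu},\qquad X=\frac{r^2T_{UU}}{\nu},\qquad Z=\frac{\nu r^2T_{VV}}{A},\qquad \hat\kappa=\frac{M}{r^2}-4\pi rw . \tag{8}
$$

Then $r_V=A\mathcal F$ and $T_{UV}=bw/2$. Equations (7) give the standard relations [14,15]

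$$
A_U=-\frac{4\pi AX}{r},\qquad \nu_V=2A\nu\hat\kappa, \tag{9}
$$

$$
AM_U=-2\pi A\mathcal FX-\pi br^2w,\qquad \nu M_V=2\pi Z+\pi\mathcal Fbr^2w . \tag{10}
$$

The $U$ component of $\nabla^\mu T_{\mu\nu}=0$ reads

$$
(r^2T_{UU})_V+\tfrac12b\,(r^2w)_U=b\,r\nu\,p_\perp . \tag{11}
$$

The DEC requires $T$ to be nonnegative on every pair of future causal vectors. In particular $T_{UU},T_{VV},w\ge0$, and $p_\perp\le T(\hat u,\hat u)$ for every radial unit timelike $\hat u$. The choice $\hat u=\frac12(\partial_U/\nu+\partial_V/A)$ gives

$$
br^2p_\perp\le AX+Z+br^2w . \tag{12}
$$

By the Raychaudhuri equations, $\nu/b$ is nondecreasing in $U$ and $r_V/b$ is nonincreasing in $V$.

### C. Thin shell formalism

Consider a spherical timelike tube of radius $R(\tau)$, with four-velocity $u$, outward unit normal $n$ and outward acceleration $\alpha$. A dot denotes $d/d\tau$. As in [12], put $\mathcal B=n(r)$, so that $K^\theta{}_\theta=\mathcal B/R$ and $K^\tau{}_\tau=\alpha$. With $\ell=u+n$ and $k=u-n$, define

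$$
P=\ell(r)=\mathcal B+\dot R,\qquad Q=-k(r)=\mathcal B-\dot R,\qquad PQ=\mathcal F . \tag{13}
$$

Contracting (7) with $u$ and with $\ell$ or $k$ yields

$$
\dot P=\alpha P-\hat\kappa-2\pi R\,T(\ell,\ell),\qquad
\dot Q=-\alpha Q+\hat\kappa+2\pi R\,T(k,k). \tag{14}
$$

If the tube carries surface density $\sigma$ and surface pressure $\varpi$, Israel's conditions [16] become

$$
P_--P_+=Q_--Q_+=4\pi R\sigma,\qquad \alpha_+-\alpha_-=4\pi(\sigma+2\varpi), \tag{15}
$$

where $+$ is the outer side. The DEC on the shell is $|\varpi|\le\sigma$. Darmois matching is the case $\sigma=\varpi=0$.

## III. Junction conditions for a collapsing source

### A. The collapse model

A *regular collapse* to the McVittie black hole is a spherically symmetric spacetime with the following properties.

- **(C1)** Outside a timelike tube $\Sigma$, the surface of the star, the metric is (2). Inside, it is smooth and has a regular centre. Finitely many disjoint timelike shells obeying (15) are allowed away from the centre, and $\Sigma$ may be one of them.
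- **(C2)** The DEC holds in the bulk and on each shell.
- **(C3)** The spacetime begins on a compact, piecewise smooth spacelike ball $\Pi$ that contains the star. All spheres of $\Pi$ are regular, and all shells start on $\Pi$.
- **(C4)** The ingoing light ray $N$ from $\partial\Pi$ stays in the McVittie region for all later $t$. For each $x\in N$, the set $\mathcal D_x=J^-(x)\cap J^+(\Pi)$ is compact. It is bounded by $N$, $\Pi$, the outgoing ray through $x$ and possibly part of the centre.

Condition (C4) says that the evolution is globally hyperbolic and that the star falls through the horizon ahead of $N$. Otherwise the star would cover the whole McVittie horizon. We assume no equation of state, and no bound on the curvature as the horizon is approached.

Every sphere in $\mathcal D_x$ is regular. Indeed, $\nu>0$ on $\Pi$, and this propagates forward along ingoing rays. Likewise $r_V>0$ on $N$, and this propagates backward along outgoing rays. Both statements survive the crossing of a shell, by (15) and $\sigma\ge0$.

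By (10) and (15), $M$ is nondecreasing outward along $\Pi$ and along outgoing rays. It vanishes at the centre, so

$$
0<\mathcal F\le1\quad\text{in }\mathcal D_x . \tag{16}
$$

### B. A monotonic current

The usual energy flux, $M_U$ in (10), contains $X$ with the factor $\mathcal F$, which vanishes at the horizon. To remove this degeneracy we use the direction $\partial_U/\nu$, following the red-shift idea of Dafermos and Rodnianski for scalar fields [17]. The point here is that the method can be closed with the DEC alone.

Equations (9) and (11) give

$$
X_V+(2Ar^2w)_U=b\,r\,p_\perp-\frac{2AMX}{r^2}.
$$

The two terms proportional to $wX$, which the DEC would not control, have cancelled. Multiplying by $r$, and using (9) and (10) again, we obtain

$$
\begin{aligned}
(rX)_V+(2Ar^3w)_U&=br^2\left(p_\perp-\tfrac12w\right)-(1-2\mathcal F)AX,\\
(M\nu)_V+(MA\mathcal F)_U&=2\pi Z-2\pi\mathcal F^2AX,\\
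(AM)_U&=-2\pi AX-\pi br^2w .
\end{aligned} \tag{17}
$$

The second line uses $\nu_V+(A\mathcal F)_U=0$. We now introduce

$$
E=2\pi rX-M\nu,\qquad W=4\pi Ar^3w+(3-\mathcal F)AM . \tag{18}
$$

The form $E\,dU-W\,dV$ does not depend on the choice of null coordinates, and it vanishes at the centre. By (16), $W\ge0$. Combining the lines of (17) with coefficients $2\pi$, $-1$ and $3$ gives

$$
E_V+W_U=2\pi\left[br^2(p_\perp-2w)-Z-(4-2\mathcal F-\mathcal F^2)AX\right].
$$

Since $4-2\mathcal F-\mathcal F^2\ge1$, inequality (12) implies

$$
E_V+W_U\le-2\pi br^2w\le0 . \tag{19}
$$

### C. Thin shell quantities

The outward flux of this current through a timelike tube is $\Phi=E\dot U-W\dot V$. On the tube,

$$
\nu\dot U=\frac Q2,\qquad A\dot V=\frac1{2Q},\qquad T_{UU}\dot U^2=\frac14T(k,k).
$$

Using these and then (14), we find

$$
\Phi=\frac{\pi R^3\left(T(k,k)-2w\right)}{Q}-\frac{3M}{2Q}+M\dot R
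=\frac{R^2}{2}\left(\frac{\dot Q}{Q}+\alpha\right)-\frac{2M}{Q}+M\dot R . \tag{20}
$$

For a shell in $\mathcal D_x$, define

$$
L=\ln\frac{Q_-}{Q_+}\ge0,\qquad \mathcal E=\tfrac12R^2L .
$$

Writing $[f]=f_+-f_-$, equations (15) and (20) give

$$
[\Phi]+\dot{\mathcal E}=R\dot RL+2\pi R^2(\sigma+2\varpi)-2\left[\frac MQ\right]+[M]\dot R . \tag{21}
$$

Let $q$ run from $Q_+$ to $Q_-$, so that $y=q+2\dot R$ runs from $P_+$ to $P_-$. Since $M=\frac R2(1-PQ)$,

$$
L=\int\frac{dq}{q},\qquad 4\pi R\sigma=\int dq,\qquad [M]=\frac R2\int(y+q)\,dq,\qquad \left[\frac MQ\right]=\frac R2\int\left(1+q^{-2}\right)dq .
$$

We insert these in (21), together with $\dot R=(y-q)/2$ and $\varpi\le\sigma$. The result is

$$
[\Phi]+\dot{\mathcal E}\le R\int_{Q_+}^{Q_-}\left(\frac{y}{2q}-\frac1{q^2}+\frac{y^2-q^2}{4}\right)dq\le0 . \tag{22}
$$

For the last step, note that $0<yq\le\mathcal F_-\le1$, so the integrand is at most $-(q^{-2}+q^2)/4$. A shell can therefore supply no more flux than the nonnegative amount $\mathcal E$ that it holds.

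### D. The necessary condition

Apply Stokes' theorem to the pieces of $\mathcal D_x$ between the shells, using (19) and (22). The centre contributes nothing. The integral of $W$ along the final outgoing ray and the final values of $\mathcal E$ are nonnegative and can be dropped. Hence

$$
\int_{N\cap\mathcal D_x}E\,dU\le\int_\Pi\left(W|dV|+|E|\,|dU|\right)+\sum_{\rm shells}\mathcal E\big|_\Pi .
$$

If $r_0$ is the radius of $\partial\Pi$, then $M\le r/2$ gives $\int_NM\nu\,dU\le r_0^2/4$. Letting $x$ move along $N$, we obtain

$$
2\pi\int_N\frac{r^3T_{UU}}{\nu}\,dU\le\mathcal C, \tag{23}
$$

where $\mathcal C<\infty$ depends only on the data on $\Pi$.

We now evaluate (23) in the metric (2). Along $N$, which starts at some time $t_0$, equation (6) gives

$$
\Delta'=-\kappa_N\Delta+r|H'|,\qquad \kappa_N=\frac m{r^2}-HS . \tag{24}
$$

Thus $\Delta$ stays positive, and $r$ decreases within $(r_h,r_c)$. By (6) its limit is $r_h$, so $\kappa_N\to\kappa$.

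The tangent to $N$ with parameter $t$ is $S(e_0-e_1)$. By (3), inequality (23) becomes $\frac12\int r^3|H'|\Delta^{-1}dt\le\mathcal C$. In particular,

$$
J(t)\equiv\int_{t_0}^t\frac{r|H'|}{\Delta}\,ds\le\frac{2\mathcal C}{r_h^2}. \tag{25}
$$

Put $\Gamma(t)=\exp\int_{t_0}^t\kappa_N\,ds$. Integrating (24) in two ways gives

$$
\Delta(t)\Gamma(t)=\Delta(t_0)e^{J(t)}=\Delta(t_0)+\int_{t_0}^tr|H'|\,\Gamma\,ds . \tag{26}
$$

By (25) this quantity is bounded, so $\Delta=O(e^{-\kappa t/2})$. The same decay follows for

$$
r-r_h=\int_t^\infty S\Delta\,ds,\qquad H-H_\infty\le\frac{J(\infty)}{r_h}\sup_{s\ge t}\Delta(s),
$$

and hence for $S-H_\infty r_h$, because $S=\Delta+Hr$. It follows that $\kappa_N-\kappa$ is integrable, and that $\Gamma$ lies between two positive multiples of $e^{\kappa t}$. The boundedness of (26) now proves the following.

**Theorem 1.** *If a regular collapse exists, then $I<\infty$.*

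The interpretation is simple. The McVittie fluid streams away from an infalling surface, so the star has to supply it. In the frame of a freely falling surface the energy of this fluid is boosted by a factor of order $e^{\kappa t}$, and $I$ measures the total demand. Inequality (23) shows that no acceleration of the surface or internal stress allowed by the DEC can avoid this cost.

## IV. Applications

### A. Vanishing cosmological constant

Suppose that $H_\infty=0$. The condition $p\le\rho$ on $N$ gives $|H'|\le3H^2S\le3H^2$, so $1/H$ grows at most linearly. But $I<\infty$ would force $H=O(e^{-\kappa t})$.

Hence no McVittie black hole with $H_\infty=0$ forms by regular collapse, whatever its mass. Together with Theorem 1, this proves that (1) is necessary.

### B. Cosmological Oppenheimer–Snyder model

We now assume (1) and construct a regular collapse without shells. Fix any initial radius $R_0\in(r_h,r_c)$. The initial time $t_0$ will be taken large, and $o(1)$ means convergence to zero, uniformly, as $t_0\to\infty$. Put

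$$
h=H-H_\infty,\qquad \epsilon=\int_{t_0}^\infty|H'|e^{\kappa(t-t_0)}dt=o(1).
$$

Then $h\le\epsilon$ for $t\ge t_0$, and exchanging the order of integration gives $\int_{t_0}^\infty he^{\kappa(t-t_0)}dt\le\epsilon/\kappa$.

**The reference star.** For $H\equiv H_\infty$, a collapsing solution is the flat dust ball [2]

$$
d\bar s^2=a^2(-d\eta^2+d\chi^2)+a^2\chi^2d\Omega^2,\quad 0\le\chi\le1,\qquad
\dot a=-\sqrt{\frac{2m}{a}+H_\infty^2a^2}. \tag{27}
$$

Here $d\tau=a\,d\eta$, and $a=R_0$ at $\eta=\tau=0$. Bars will denote reference values. The surface $\chi=1$ is a geodesic with $\bar R=a$ and $\bar{\mathcal B}=1$. It reaches $r_h$ at a finite time $\bar\tau_*$, or $\bar\eta_*$.

The solution extends back past $\eta=-1$. Indeed, $|\dot a|<a/R_0$ for $a\ge R_0$, and so $\int_{R_0}^\infty da/(a|\dot a|)>1$.

The source $\bar T$ is dust of positive density plus positive vacuum energy. It obeys the DEC *strictly*, in the sense that it is positive on every pair of nonzero future causal vectors.

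**The surface.** We take $\Sigma$ to be a radial geodesic of (2). That such geodesics can reach the horizon is shown in [6], but we need estimates uniform in $t_0$.

Write $u=\cosh\xi\,e_0+\sinh\xi\,e_1$. Then

$$
d\tau=\frac{S\,dt}{\cosh\xi},\qquad P=e^\xi(S+HR),\qquad \alpha=\dot\xi+\frac{m\cosh\xi}{R^2S}+H\sinh\xi .
$$

With $z=e^\xi$, the geodesic equations are

$$
R'=S(HR-S)+\frac{2S^2z^2}{1+z^2},\qquad
z'=z\left(HS\,\frac{1-z^2}{1+z^2}-\frac m{R^2}\right). \tag{28}
$$

The solutions with $z=0$ are the ingoing light rays. We give $(R,z)$ at $t_0$ the initial values of the reference geodesic. On bounded intervals of $t-t_0$, the solution converges to the reference one by continuous dependence.

Along the reference geodesic, $\bar P=1+\dot a$ vanishes linearly at $\bar\tau_*$. Hence $\mathbf x=(R-r_h,z)$ tends to zero there, and $t\to\infty$. At $\mathbf x=0$ and $H=H_\infty$, the linearization of (28) is $-\kappa$ times the identity. Near that point,

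$$
|\mathbf x'+\kappa\mathbf x|\le C\left(|\mathbf x|^2+h\right),
$$

where $C$ denotes constants independent of $t_0$.

Fix a small $\beta>0$. Then fix $t_1-t_0$ so large that $\Sigma$ has $|\mathbf x(t_1)|\le\beta/4$ for all large $t_0$. Consider any solution with $|\mathbf x(t_1)|\le\beta/2$. As long as $|\mathbf x|\le\beta e^{-\kappa(t-t_1)}$, it satisfies

$$
\left|e^{\kappa(t-t_1)}\mathbf x(t)-\mathbf x(t_1)\right|\le\frac C\kappa\left(\beta^2+\epsilon\right)\le\frac\beta{10}, \tag{29}
$$

provided $\beta$ is small and $t_0$ is large. This improves the assumed bound, so (29) holds for all $t\ge t_1$.

Consequently $\xi'+\kappa=O(|\mathbf x|+h)$ has a uniformly bounded integral, and on $\Sigma$

$$
C^{-1}e^{-\kappa(t-t_0)}\le z\le Ce^{-\kappa(t-t_0)},\qquad t\ge t_0 . \tag{30}
$$

The radius stays in a fixed compact subset of $(2m,\infty)$. By dominated convergence, $\Sigma$ reaches the horizon at a finite proper time $\tau_*=\bar\tau_*+o(1)$. Let $\eta_*$ be the corresponding value of $\eta$.

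Next we compare $\Sigma$ with the reference surface at equal proper times, writing $\delta P=P-\bar P$ and so on. In (14) we have $\alpha=0$ and

$$
\hat\kappa=\frac m{R^2}-H^2R+2\pi R(\rho+p),\qquad T(\ell,\ell)=(\rho+p)z^2,\qquad T(k,k)=(\rho+p)z^{-2}.
$$

By (4) and (30), $\rho+p$ and $T(\ell,\ell)$ are $o(1)$. The remaining term $T(k,k)\ge0$ may be unbounded, but

$$
\int_0^{\tau_*}T(k,k)\,d\tau\le\frac1{2\pi}\int_{t_0}^\infty\frac{|H'|}{z}\,dt\le C\epsilon .
$$

Gronwall's inequality, applied to (14) and $\dot R=(P-Q)/2$, therefore gives

$$
\delta R,\ \delta P,\ \delta Q,\ \delta\dot P=o(1),\qquad \delta\dot Q=2\pi R\,T(k,k)+o(1). \tag{31}
$$

Continuing the geodesic slightly to the past, we have (31) for $-2d\le\eta<\eta_*$, where $d\in(0,\frac12)$ is small and fixed.

**The interior.** In (27), set $U=\eta-\chi+1$ and $V=\eta+\chi-1$. Define two functions of $\eta$ by

$$
\frac{d\varphi}{d\eta}=-\frac a2\,\delta Q,\qquad \frac{d\psi}{d\eta}=\frac a2\,\delta P,\qquad \varphi(0)=\psi(0)=0 .
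$$

Let $\vartheta(\chi)\ge0$ be smooth, equal to $1$ near $\chi=1$ and to $0$ for $\chi\le1-d$. The star is the region $0\le\chi\le1$, $0\le U<\eta_*$, with metric

$$
ds^2=a^2(-d\eta^2+d\chi^2)+r^2d\Omega^2,\qquad r=a\chi+\vartheta(\chi)\left[\varphi(U)+\psi(V)\right]. \tag{32}
$$

This is well defined, since $-2d\le V\le U$ wherever $\vartheta\ne0$. The core $\chi\le1-d$ is exactly FLRW.

On $\chi=1$ we have $U=V=\eta$, and hence

$$
r=a+\delta R=R,\qquad \frac{\partial_\chi r}{a}=1+\frac{\delta P+\delta Q}{2}=\mathcal B .
$$

This tube is also geodesic, because the radial part of the metric is unchanged. The induced metric and both components of the extrinsic curvature thus agree with those of $\Sigma$. The matching is exact and there is no shell.

**The energy condition.** By (31), the perturbation of $r$, its first derivatives, and its $UV$ and $VV$ derivatives are all $o(1)$. Its $UU$ derivative is $-\pi\vartheta\,[a^2R\,T(k,k)]_\Sigma+o(1)$, where the bracket is evaluated on $\Sigma$ at $\eta=U$.

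In (7), $r_{UU}$ enters only the component $T_{UU}$. In the orthonormal frame of (32) we therefore have

$$
T=\bar T+\frac{\vartheta}{4r}\left[a^2R\,T(k,k)\right]_\Sigma dU\otimes dU+o(1). \tag{33}
$$

The middle term is outgoing null radiation of nonnegative density, and it obeys the DEC however large it is. The first term obeys the DEC strictly on a fixed compact set containing the star, so it absorbs the error when $t_0$ is large.

Outside the star, $S$ is bounded below and $H'\to0$. Hence (3) gives $0\le\rho+p\le2\rho$ for large $t_0$. This proves (C2).

**The initial ball.** Let $N$ be the ingoing ray with $r_N(t_1)=r_h+\beta/2$. By (29),

$$
e^{\kappa(t-t_1)}(r_N-R)\ge\frac\beta{20}\qquad\text{for }t\ge t_1 .
$$

By (28), $r_N-R$ can cross zero only downward, so it is positive on $[t_0,t_1]$ as well. On that interval $N$ is close to a ray of the limiting metric, which stays strictly between the fixed points $r_h$ and $r_c$ of (6). The sphere of $N$ at $t_0$ is therefore regular. The sphere $r=R_0$ is also regular, and so are all spheres between the two, since $\mathcal F$ is concave in $r$.

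Inside the star, $\nu>0$ holds for the contracting reference solution and persists under the $C^1$-small change (32). Also $r_V>0$, by the Raychaudhuri equation and $P>0$ on $\Sigma$.

Choose a spacelike ball in $0\le U\le\bar\eta_*/2$ that ends on $\Sigma$ at $\eta=0$, and continue it along $t=t_0$ out to $N$. This ball $\Pi$ satisfies (C3). An outgoing ray traced back from $N$ either meets $\Pi$ directly, or enters the star at some $U<\eta_*$ and then meets $\Pi$ or the centre. Thus (C4) holds too, and we have proved the main result.

**Theorem 2.** *Under assumptions (4), a regular collapse to the McVittie black hole exists if and only if (1) holds. In that case, for every $R_0\in(r_h,r_c)$ and every sufficiently late $t_0$, there is one with initial radius $R_0$, a homogeneous dust core, a freely falling surface and no thin shell.*

The initial slice extends along $t=t_0$ to infinity, and it contains no singularity and no trapped sphere. There is no conflict with [13], because the outer layer of the star is not isotropic.

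### C. The $\Lambda$CDM background

For $H=H_\infty\coth(\frac32H_\infty t)$, we have $|H'|\sim6H_\infty^2e^{-3H_\infty t}$. Condition (1) is then $\kappa<3H_\infty$. In terms of $\zeta=H_\infty r_h\in(0,1/\sqrt3)$,

$$
mH_\infty=\frac{\zeta(1-\zeta^2)}{2},\qquad \frac{\kappa}{H_\infty}=\frac{1-3\zeta^2}{2\zeta}.
$$

The condition becomes $\zeta>2/\sqrt3-1$. Since $m$ increases with $\zeta$, regular collapse is possible exactly when

$$
m_*<m<m_{\rm N},\qquad m_{\rm N}=\frac1{3\sqrt3\,H_\infty},\qquad m_*=\left(6\sqrt3-10\right)m_{\rm N}. \tag{34}
$$

Here $m_{\rm N}$ is the Nariai mass, and the borderline value $m=m_*$ is excluded. For $H_\infty\approx56\ {\rm km\,s^{-1}Mpc^{-1}}$, the critical mass is roughly $8\times10^{21}$ solar masses.

This threshold differs from the threshold for horizon regularity. Li [8] showed that a parallelly propagated curvature component diverges at the horizon when $3H_\infty<2\kappa$. In the range $\kappa<3H_\infty<2\kappa$, that singular horizon nevertheless forms from regular data obeying the DEC. For $3H_\infty\ge2\kappa$, equations (30) and (33) show that the stress tensor of our star stays bounded up to the horizon.

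### D. Thin shell around an FLRW interior

Finally, consider the configuration of [12], a shell between a flat FLRW interior and a $\Lambda$CDM McVittie exterior. Suppose that the DEC holds, and that the shell falls through the horizon ahead of some ingoing ray $N$, with $\dot R<0$ at arbitrarily late times.

At such a time $Q_+=P_+-2\dot R>0$, so the shell is regular from outside. By (15) it is regular from inside. On the FLRW slice through the shell, $\mathcal F=1-8\pi\rho_-r^2/3$ is smallest at the shell, so that slice is regular.

If the time is late enough, then $R<r_N<3m$ and $\mathcal F>0$ at $r=3m$. By concavity, the exterior slice is regular out to $N$. The two slices together form a ball $\Pi$ satisfying (C3), and Theorem 1 applies.

For $m\le m_*$, therefore, no initial velocity and no equation of state allow the collapse to be completed under the DEC. Numerical infall over a finite time does not by itself establish black hole formation in this model.

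## V. Conclusions

We have found the exact condition under which a McVittie black hole can form by spherical collapse from regular data obeying the DEC. Collapse is impossible without a cosmological constant. In $\Lambda$CDM it is impossible for $m\le m_*$, which covers every astrophysical mass. Above $m_*$, the metric (32) provides a cosmological Oppenheimer–Snyder model.

The obstruction rests on (23). That estimate uses no property of the McVittie metric except the expansion of outgoing rays, so it also constrains other radiating exteriors.

The results have three limitations. The obstruction assumes spherical symmetry and an initial ball free of trapped and anti-trapped spheres. The outer layer of our star obeys the DEC, but it is not derived from a prescribed equation of state. The construction covers the region from the initial slice up to the horizon, and we do not study the black hole interior. It would be interesting to realize the layer with a specific matter model, and to extend the obstruction to nonspherical stars.
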